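\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remarks}{Remarks}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\D}{{\mathbb D}}
\newcommand{\la}{\lessapprox}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cT}{{\mathcal T}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\m}{{\mathsf m}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\Real}{\operatorname{Re}}

\begin{document}

\title[]{Sums of Neumann eigenvalues --- the disk as maximizer among convex plane domains}
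\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every sufficiently large $n$, the disk is shown to maximize the sum of the first $n$ Neumann eigenvalues among all convex plane domains with a given value of $\text{(area)}^3/\text{(moment of inertia)}$. This extends a theorem of Laugesen and Siudeja on ellipses, and proves their conjecture for all but finitely many $n$. More strongly, it is enough to normalize by the area and an arbitrarily small positive power of $\text{(area)}^2/\text{(moment of inertia)}$, whereas area alone is not enough.

The case $n=3$ of the conjecture is proved too, without convexity.
\end{abstract}

\maketitle

\section{\bf Introduction}

How large can the Neumann eigenvalues $0=\mu_1<\mu_2\le\dots$ of a plane domain be, on average, given its area $A$ and moment of inertia $I$? The main theorem of Laugesen and Siudeja \cite{LS1}, applied to ellipses, says that
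\begin{equation}\label{intro}
(\mu_1+\dots+\mu_n)\frac{A^3}{I}
\end{equation}
is largest for the disk. They conjectured that the disk remains the maximizer among all bounded convex domains \cite[Conjecture 4.2]{LS1}.

We prove this conjecture for all $n$ beyond a threshold that does not depend on the domain. In fact, for each $\gamma>0$ and all large $n$, the disk is the only convex maximizer of
\[
(\mu_1+\dots+\mu_n)A\cdot\Big(\frac{A^2}{I}\Big)^{\gamma}.
\]
For $\gamma<1$ this is stronger than the bound in \cite{LS1} even on ellipses. The range of exponents is best possible, since the statement is false for $\gamma=0$.

We also prove the conjecture for $n=3$. We do not settle the finitely many values between $3$ and the threshold, and we have not computed the threshold.

\subsection*{Intuition}
Kr\"oger's inequality disposes of every domain that is not nearly circular. For a nearly circular domain $r<e^{g(\theta)}$, the moment of inertia supplies a margin of order $\int g^2$. Transplanting eigenfunctions by a change of variable loses more than that, because it involves derivatives of $g$.

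Think instead of a high eigenfunction as a family of billiard trajectories. To first order, its eigenvalue responds to the average of $g$ over the reflection points. On most trajectories this average is small. What remains is a boundary effect, comparable to the increase in perimeter, and it lowers Neumann eigenvalues. We make this picture rigorous by bounding the second variation of a Riesz mean along a whole path of domains. The estimates come from three Riccati equations, which express how the Neumann-to-Dirichlet operator responds to dilations, rotations and translations.

\subsection*{Related work}
For $n=2$ the conjecture follows from the Szeg\H{o}--Weinberger inequality \cite{W}. For $n=3$ it was known on domains with $4$-fold symmetry \cite{AB}. For general $n$, the closest result is a bound on starlike domains by Laugesen and Siudeja \cite{LS2}. Its geometric factor is at least $1+\frac1{2\pi}\int g'^2$, and near the disk this excess is not controlled by the moment of inertia. The Dirichlet conjecture in \cite{LS1} was recently settled by Ji \cite{J}.

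Frank and Larson \cite{FL} showed that convex optimizers of Riesz means converge to the ball. Such asymptotic results do not identify the optimizer at any finite value of the parameter. Indeed, Baur \cite{Ba} found that under area normalization the disk is a saddle point for infinitely many Dirichlet sums. Our counterexample for $\gamma=0$ uses the same $\cos2\theta$ perturbation.

Several ideas below are borrowed. The Riccati equation for dilations appears in work of Barnett and Hassell \cite{BH}. Weighted bounds like Lemma~\ref{near}(a) are due to Barnett, Hassell and Tacy \cite{BHT}, on a fixed smooth domain. The operator $U$ in Lemma~\ref{model} is a version of Bogomolny's transfer operator \cite{Bo}. The proof for $n=3$ combines Weinberger's trial functions with the linear transplantation used by P\'olya and in \cite{LS1}.

\section{\bf Assumptions and notation}

\subsection*{Eigenvalues}
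Domains are bounded and Lipschitz, and $\D$ is the unit disk. Write $H$ for the Neumann Laplacian, $u_a$ for real orthonormal eigenfunctions, $\Gamma$ for the boundary trace, and
\[
\psi_a=\Gamma u_a,\qquad S_n=\mu_1+\dots+\mu_n .
\]
We quote Kr\"oger's inequality \cite{K} and Courant's remainder estimate \cite[Chapter VI, \S5]{CH}, \cite{NS}:
\begin{gather}
S_nA\le2\pi n^2,\label{kroger}\\
\#\{a:\mu_a\le\mu\}=A\mu/4\pi+O(\sqrt\mu\log\mu),\qquad\mu\ge2.\label{courant}
\end{gather}
The latter is proved by bracketing with squares, and is uniform over domains $r<e^{g(\theta)}$ with $g$ and $g'$ bounded. On the disk the remainder is $O(\sqrt\mu)$, so that $S_n(\D)=2n^2+O(n^{3/2})$.

Let $k$ be a large parameter and $f_0(\mu)=(k^2-\mu)_+$. Let $f_w$ be the mollification of $f_0$ by an even nonnegative bump, scaled to have support in $[-w,w]$. It is convex, and equals $f_0$ for $|\mu-k^2|\ge w$. Put $F_w=\sum_af_w(\mu_a)$. Then
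\begin{equation}\label{legendre}
S_n\ge nk^2-F_0,\qquad\text{with equality if $k^2=\mu_n$.}
\end{equation}

\subsection*{Geometric quantities}
The moment of inertia is taken about the centroid. The ratio
\[
G=2\pi I/A^2
\]
is at least $1$, with equality only for disks.

\subsection*{Functions on the circle}
We write $\|\cdot\|$ for $L^2$ norms and operator norms, and $\|\cdot\|_{HS}$ for the Hilbert--Schmidt norm. Let $L=-i\partial$, with eigenvalues $j\in\mathbb Z$. A \emph{multiplier} is a function of $L$. For $g=\sum\hat g_le^{il\theta}$ put
\[
\cN(g)=\sum_l\frac{l^2}{k+|l|}|\hat g_l|^2
\asymp\iint_{|\theta-\theta'|<1/k}\frac{|g(\theta)-g(\theta')|^2}{|\theta-\theta'|^2}\,d\theta\,d\theta' .
\]
A bi-Lipschitz change of variable alters $\cN$ by a bounded factor. Fix an even smooth $\varphi$ with $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$.

\section{\bf Sharp upper bounds on eigenvalue sums}

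\begin{theorem}\label{main}
For each $\gamma>0$ there exists $n_0(\gamma)$ such that
\begin{equation}\label{maineq}
(\mu_1+\dots+\mu_n)A\big|_\Omega\le G(\Omega)^\gamma\,(\mu_1+\dots+\mu_n)A\big|_\D
\end{equation}
for every $n\ge n_0(\gamma)$ and every bounded convex plane domain $\Omega$. Equality holds if and only if $\Omega$ is a disk.

For $\gamma=0$, there are infinitely many $n$ for which \eqref{maineq} fails on some convex domain.
\end{theorem}

\begin{corollary}\label{cor}
The disk is the only convex maximizer of \eqref{intro}, for each $n\ge n_0(1)$. Further, there is an absolute constant $\gamma_0$ such that \eqref{maineq} holds with $\gamma=\gamma_0$ for all $n\ge2$ and all bounded convex domains.
\end{corollary}

\begin{theorem}\label{three}
Among all bounded Lipschitz plane domains, $(\mu_2+\mu_3)A^3/I$ is maximal for the disk, and only for the disk.
\end{theorem}

\begin{remarks}\rm\

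1. For an ellipse $T(\D)$ with $\det T=1$ one has $G=\frac12\|T^{-1}\|_{HS}^2$. Thus for long Neumann sums on ellipses, the factor in \cite[Theorem 3.1]{LS1} can be replaced by any positive power of itself.

\smallskip
2. Our results do not supersede the bounds in \cite{LS1} within the classes of triangles and parallelograms, or those for other boundary conditions.
\end{remarks}

\section{\bf Open problems}

The conjecture of Laugesen and Siudeja asserts that one may take $\gamma_0=1$. It remains open for $4\le n<n_0(1)$. Our error terms decay slowly, so closing this gap seems to need a further idea. Theorem~\ref{three} also suggests asking whether convexity is needed in Theorem~\ref{main}.

\section{\bf Consequences of convexity and symmetry}\label{prelim}

From here until the last step of Section~\ref{mainproof}, we let $k\to\infty$ and assume that $\Omega=\{r<e^{g(\theta)}\}$ is convex, with
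\begin{equation}\label{standing}
A=\pi,\qquad\|g\|_\infty+\|g'\|_\infty\le1,\qquad0<\e:=\|g\|\lesssim k^{-1/2}.
\end{equation}
All estimates are uniform in $\Omega$. Put
\[
\beta=\max(\e^{2/5},k^{-1/3}),\qquad\cM=\e^2+\cN(g),\qquad y_*=k^{2+\delta}\beta^2,\qquad K=k^{M\delta}.
\]
Here $M$ is a large constant, and $\delta>0$ is a small constant chosen after $M$. The notation $X\la Y$ means $X\lesssim k^{C\delta}Y$ with $C$ independent of $M$ and $\delta$. Thus $X\la K^{-c}Y$ implies $X=o(Y)$. We distinguish
\[
\text{Case I: }\beta>k^{-1/3+\delta},\qquad\text{Case II: }\beta\le k^{-1/3+\delta}.
\]

\subsection*{Nearly circular domains}
\begin{lemma}\label{convex}
We have $\|g'\|_\infty\lesssim\e^{2/5}$, $\|g\|_\infty\lesssim\e^{4/5}$, $\|g'\|^2\lesssim\e$ and $\int g=-(1+o(1))\e^2$. The measure $|g''|$ has mass $O(\beta)$ on each interval of length $\beta$.
\end{lemma}
\begin{proof}
Convexity says $g''\le1+g'^2\le2$. If $|g'(\theta)|=m$, then $g'$ keeps its sign and $|g'|\ge m/2$ on an interval of length $m/4$ with endpoint $\theta$. The mean of $|g|$ there is $\gtrsim m^2$. Hence $m^5\lesssim\e^2$. Also $g'^2$ is dominated by the Hardy--Littlewood maximal function of $g$, which gives $\|g'\|^2\lesssim\e$. The other claims follow from $\|g\|_\infty^3\lesssim(\|g'\|_\infty+\e)\e^2$, from $\int e^{2g}=2\pi$, and from $|g''|\le4-g''$.
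\end{proof}

For dyadic $l_0\in[k^{1+\delta/2},k^{1+\delta}]$, split
\[
g=\rho+h,\qquad\rho=\varphi(L/l_0)g .
\]
The sum of $l_0\|h\|^2+l_0^{-1}\|\rho\|_{H^1}^2$ over these $l_0$ is $O(\cM)$. The number of terms tends to infinity, and so we can fix $l_0$ with
\begin{equation}\label{pigeon}
\|h\|\,\|\rho\|_{H^1}=o(\cM).
\end{equation}
The function $\rho$ inherits the bounds of Lemma~\ref{convex}, and $\|\rho'\|^2\la k\cM$. We study the smooth domains
\[
\Omega_t=\{r<e^{t\rho(\theta)}\},\qquad0\le t\le1,
\]
and use dots for derivatives in $t$.

\subsection*{Variation formulas}
On $\partial\Omega_t$ let $s$ be arclength, $\partial=d/ds$, and $\nu$ the outer unit normal regarded as a complex number. Let $v$ and $b$ be the normal and tangential components of the position vector. Define the operators
\[
N(z)=\Gamma(H-z)^{-1}\Gamma^*=\sum_a\frac{\psi_a\otimes\psi_a}{\mu_a-z},\qquad
\cV[f]=-\partial f\partial-zf,\qquad V_f=\cV[fv].
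\]

\begin{lemma}[Riccati equations]
With $N'=dN/dz$,
\begin{align}
NV_1N&=v+b\partial N-N\partial b-2zN',\label{dil}\\
N\cV[b]N&=b-v\partial N+N\partial v,\label{rot}\\
N\cV[\nu]N&=\nu+i\nu\partial N-iN\partial\nu.\label{tra}
\end{align}
\end{lemma}
\begin{proof}
Move the boundary with normal velocity $Y_1$ and tangential velocity $Y_2$, keeping the Neumann data $q\,ds$ attached to the moving points. Differentiate $\int(\nabla u\cdot\nabla\phi-zu\phi)\,dx=\int q\phi\,ds$. This shows that the shape derivative of $u$ has Neumann data $-\partial(Y_2q)-\cV[Y_1]Nq$. Hence we get Hadamard's formula
\begin{equation}\label{had}
\dot N=Y_1+Y_2\partial N-N\partial Y_2-N\cV[Y_1]N .
\end{equation}
For dilation, $(Y_1,Y_2)=(v,b)$ and $\dot N=2zN'$. For rotation, $(Y_1,Y_2)=(-b,v)$ and $\dot N=0$. A complex combination of two translations has $(Y_1,Y_2)=(\nu,i\nu)$ and $\dot N=0$.
\end{proof}

For smooth $\vartheta$ vanishing near $+\infty$, write $\Res_\vartheta$ for the sum of residues on $[0,\infty)$ weighted by $\vartheta$. That is,
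\[
\Res_\vartheta\mathcal F=-\frac1\pi\int_{\mathbb C}\bar\partial\tilde\vartheta\;\mathcal F ,
\]
where $\tilde\vartheta$ is a compactly supported almost analytic extension from a neighborhood of $[0,\infty)$.

\begin{lemma}
Let $w>0$ and $f=f_w$. Then
\begin{align}
\ddot F_w&=\tr\Res_{f'}(V_\rho N)^2+\sum_af'(\mu_a)\ell_a\label{H1}\\
&=\tr\Res_{f'}\big[(V_\rho N)^2-V_{\rho^2}NV_1N\big]+2\tr\Res_{(\mu f')'}V_{\rho^2}N.\label{H2}
\end{align}
Here, with primes denoting $\theta$-derivatives and $R=e^{t\rho}$, $B=t\rho'$, $q=\psi_a'/(1+B^2)$,
\[
\ell_a=-\int\Big(2B(\rho^2)'q^2+\rho^2\big[B(q^2)'+2\mu_aR^2(B\psi_aq+\psi_a^2)\big]\Big)d\theta .
\]
\end{lemma}
\begin{proof}
Changing $\log R$ in the direction $g_1$ corresponds to $(Y_1,Y_2)=g_1(v,b)$. By \eqref{had}, the first variation of $F_w$ is $-\tr\Res_{f'}V_{g_1}N$. Differentiating this in a direction $g_2$ gives
\[
\tr\Res_{f'}V_{g_1}NV_{g_2}N+\sum_af'(\mu_a)\big(\langle\dot V_{g_1}\psi_a,\psi_a\rangle+2\langle V_{g_1}\psi_a,g_2b\,\partial\psi_a\rangle\big).
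\]
In polar coordinates $b\,\partial\psi_a=Bq$, and
\[
\langle V_{g_1}\psi,\psi\rangle=\int g_1\Big(\frac{\psi'^2}{1+B^2}-zR^2\psi^2\Big)d\theta .
\]
One integration by parts turns the bracket in the sum into $\ell_a$, with $g_1g_2$ in place of $\rho^2$. This proves \eqref{H1}.

The bracket is therefore the same for $(g_1,g_2)=(\rho,\rho)$ and $(\rho^2,1)$. For the latter pair $g_2$ is a dilation, and so the second variation equals $2\tr\Res_{(\mu f')'}V_{\rho^2}N$. Subtracting gives \eqref{H2}.
\end{proof}

\subsection*{Conventions}
When estimating at a fixed $t$, we dilate $\Omega_t$ to have perimeter $2\pi$ and take Fourier series in $s$, measured from $\theta=0$. This changes $k$ and $w$ by a factor $1+O(\beta^2)$, and we keep their names. By Lemma~\ref{convex}, both $v$ and $ds/d\theta$ are $1+O(\beta^2)$. Each of
\begin{equation}\label{small}
v-1,\qquad b,\qquad\nu-e^{is}
\end{equation}
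is $O(\beta)$, with variation $O(\beta)$ on intervals of length $\beta$.

The $m$th \emph{band} consists of trigonometric polynomials of degree at most $k^{1+m\delta}$. After dilation by $k^{1+\delta}$ the boundary is uniformly smooth. Elliptic regularity therefore gives two facts, up to errors $O(k^{-\infty})$.
\begin{itemize}
\item If $\mu_a\le4k^2$, then $\psi_a$, $V_1\psi_a$, $V_\rho\psi_a/\e$ and $V_{\rho^2}\psi_a/\e^2$ are unchanged by $\Pi=\varphi(L/k^{1+2\delta})$.
\item Each band is mapped into the next by multiplication by $v,b,\nu$ or $\rho/\e$, and by $N(z)$ when $|z|\le3k^2$ and $z$ has distance at least $1$ from $[0,\infty)$.
\end{itemize}
In estimates written with $\la$, and from Lemma~\ref{near} through Lemma~\ref{sharp}, operators are understood to be restricted to a band of bounded order. Such estimates can be multiplied and transposed.

Put $z_*=k^2+iy_*$ and $\sigma=|L^2-z_*|^{1/2}$. The next lemma is where convexity controls waves that graze the boundary.

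\begin{lemma}\label{mult}
In Case II, if $f$ is one of the functions \eqref{small} and $|z-k^2|\lesssim y_*$, then
\[
\|\sigma f\sigma^{-1}\|+\|\sigma^{-1}\cV[f]\sigma^{-1}\|\la k^{-1/3}.
\]
\end{lemma}
\begin{proof}
Split a function in the band into $O(\log k)$ pieces $e^{\pm i\lfloor k\rfloor s}\phi$, where $\phi$ has degree $l\ge1/\beta$ and $\sigma^2\gtrsim kl$ on the frequencies of the piece. For a partition into intervals $J$ of length about $1/l$, we have $\sum_J\sup_J|\phi|^2\lesssim l\|\phi\|^2$. Hence $\int|f'(s+r)||\phi(s)|^2ds\lesssim\beta l\|\phi\|^2$ for every $r$. It follows that
\[
\|(f\phi)(\cdot+r)-f\phi\|^2\lesssim\beta^2|r|\,l\,\|\phi\|^2 .
\]
So the part of $f\phi$ at frequencies of size $l'$ has squared norm $\lesssim\beta^2(l/l')\|\phi\|^2$. The weight there satisfies $\sigma^2\la k(l'+1/\beta)$. Summing over dyadic $l'$ and over the pieces proves the first bound.

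The same summation gives $k\int|f'||\psi|^2\la\beta\|\sigma\psi\|^2$ for $\psi$ in the band. Since $\cV[f]=f(L^2-z)-f'\partial$, the second bound follows by Cauchy--Schwarz.
\end{proof}

\section{\bf Estimates for the Neumann-to-Dirichlet operator}

Take $\Imag z\ge0$; the other half-plane follows by taking adjoints. Write $y$ for the distance from $z$ to $[0,\infty)$. If $u=(H-z)^{-1}\Gamma^*q$, then Green's formula gives
\begin{equation}\label{green}
y\|u\|^2\le|\langle q,Nq\rangle|.
\end{equation}
Note also that $N$ is its own transpose and that $N'=\Gamma(H-z)^{-2}\Gamma^*$.

\subsection*{Far from the spectrum}
\begin{lemma}\label{far}
Suppose $k^2/2\le|z|\le3k^2$ and $y\ge y_*$. Let $d=(L^2-z)^{1/2}$, with positive real part. Then $e=dNd-d$ satisfies $\|e\|\la k\beta$.
\end{lemma}
\begin{proof}
Norms in this proof are taken on all of $L^2$. Put
\[
Z=N-d^{-1},\qquad d_0=\min(|d|,k),\qquad\cE=\|dZd_0\|=\|d_0Zd\| .
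\]
It suffices to show $\cE\lesssim k\beta\log k$.

Suppose for the moment that $\cE\le y^{1/2}$. Since $|d|\ge y^{1/2}$, the operators $dN$ and $Nd$ are bounded, and so is $|d|^{1/2}N|d|^{1/2}$ by interpolation. Also $\|(k+|L|)Nd_0\|\lesssim k$. By \eqref{dil},
\begin{gather*}
dZ+Zd=Q_1+Q_2+Q_3,\\
Q_1=v-1+b\partial N-N\cV[v-1]N-Zd^2Z,\quad Q_2=-N\partial b,\quad Q_3=-2zN' .
\end{gather*}
Use $y\ge k^2\beta^2\ge k/\beta$, and use \eqref{green} for $Q_3$, to get
\[
\|Q_1d_0\|\lesssim k\beta+\cE^2y^{-1/2},\qquad\|d_0Q_2\|\lesssim k\beta,\qquad\big\||d|^{1/2}Q_3|d|^{1/2}\big\|\lesssim k\beta .
\]
Because $-\pi/2\le\arg d\le0$, the equation $dZ+Zd=Q$ is solved by
\begin{equation}\label{sylv}
Z=\int_0^{e^{i\pi/4}\infty}e^{-\zeta d}Qe^{-\zeta d}\,d\zeta .
\end{equation}
For each $Q_i$, the resulting integrand for $dZd_0$ has norm at most $C|\zeta|^{-1}e^{-|\zeta|}$ times the bound just displayed.

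The segment from $0$ to a point $\zeta$ with $|\zeta|=k^{-C_1}$ contributes $d(Z-e^{-\zeta d}Ze^{-\zeta d})d_0$. This is $O(1)$ when $C_1$ is large, because $Z$ is pseudodifferential of order $-2$ with bounds polynomial in $k$. Therefore
\[
\cE\le y^{1/2}\quad\Longrightarrow\quad\cE\le C\log k\,(k\beta+\cE^2y^{-1/2}).
\]
So $\cE$ cannot lie strictly between $2Ck\beta\log k$ and the much larger number $y^{1/2}/(2C\log k)$. It depends continuously on $(t,z)$, which ranges over a connected set. At $t=0$, $z=-k^2$ it is $O(1)$, since the modified Bessel functions satisfy $kI_j'(k)/I_j(k)=(j^2+k^2)^{1/2}+O(1)$ uniformly in $j$. The lemma follows.
\end{proof}

\subsection*{Closer to the spectrum}
For $|z-k^2|\lesssim y_*$ we freeze the weight, putting $d=(L^2-z_*)^{1/2}$ and $e=dN(z)d-d$. Thus $|d|=\sigma$. Write $\kappa=y/k$, and let $Q_\tau$ project onto the frequencies where $\sigma\ge\tau k$.

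\begin{lemma}\label{near}
Assume Case II and $|z-k^2|\lesssim y_*$.

(a) If $u$ has spectrum in an interval of length $k$ within $O(y_*)$ of $k^2$, then $\|\sigma\Gamma u\|\la k\|u\|$.

(b) $\|\sigma N\sigma\|\la k/\min(1,\kappa)$. If $\lambda>0$ is fixed and the terms with $|\mu_a-z|\lesssim\lambda k$ are deleted from $N$, then the norm is $\la k$, even for real $z$.

(c) If $\kappa\gtrsim1$ and $0<\tau\lesssim1$, then
\[
\|e\|\la k\kappa^{-1/2},\qquad\|eQ_\tau\|\la\frac k{\tau\kappa},\qquad\|eQ_\tau\|\la\frac k{\tau^2}\big(k^{-1/3}+\kappa^{-3/2}\big).
\]
\end{lemma}
\begin{proof}
Let $N_*=N(z_*)$, $\sigma_+^2=(L^2-k^2)_++y_*$ and $\sigma_-^2=(k^2-L^2)_+$. Lemma~\ref{far} gives $\|\sigma_+(\Imag N_*)\sigma_+\|\la k^{2/3}$. Since $\Imag N_*=y_*\Gamma|H-z_*|^{-2}\Gamma^*$, we get
\begin{equation}\label{evan}
y_*\|\sigma_+\Gamma(H-z_*)^{-1}\|\la k .
\end{equation}

(a) By \eqref{evan}, $\psi=\Gamma u$ satisfies $\|\sigma_+\psi\|\la k\|u\|$. For $\mu$ in the interval, Rellich's identity reads
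\begin{equation}\label{rellich}
\int v(|\partial\psi|^2-\mu|\psi|^2)\,ds=-2\mu\|u\|^2+2\Real\langle x\cdot\nabla u,(H-\mu)u\rangle .
\end{equation}
The right side is $O(k^2\|u\|^2)$. The left side is $-\|\sigma_-\psi\|^2+O(\|\sigma_+\psi\|^2)$. This proves (a).

(b) The coefficient of $\psi_a\otimes\psi_a$ in $N-N_*$ is $O(1/|\mu_a-z|)$ when $|\mu_a-k^2|\le Cy_*$, and is $O(\Imag(\mu_a-z_*)^{-1})$ otherwise. Sum (a) over intervals for the first kind of term, and use Lemma~\ref{far} for the second.

(c) By (b) and \eqref{green}, $\|(H-z)^{-1}\Gamma^*\sigma\|\la\kappa^{-1/2}$. With \eqref{evan} and the resolvent identity, this yields
\begin{equation}\label{plus}
\|\sigma N'\sigma\|\la\kappa^{-1},\qquad\|\sigma_+(N-N_*)\sigma\|\la k\kappa^{-1/2}.
\end{equation}
In particular $\|\sigma_+N\sigma_-\|\la k\kappa^{-1/2}$, as $\kappa\la k^{1/3}$. Multiply \eqref{dil} on both sides by $\sigma_-$. Use Lemma~\ref{mult} and $L^2-z=-\sigma_-^2+O(\sigma_+^2)$. We find that the accretive operator $B=-i\sigma_-N\sigma_-$ satisfies
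\[
r^2:=\|B^2-\sigma_-^2\|\la k^2/\kappa .
\]

We claim $\|B-\sigma_-\|\lesssim r$. On frequencies where $\sigma_->r$, use
\[
B-\sigma_-=\int_0^\infty e^{-\zeta B}(B^2-\sigma_-^2)e^{-\zeta\sigma_-}d\zeta .
\]
On the other frequencies, use the Kallman--Rota inequality $\|B\phi\|^2\le4\|B^2\phi\|\|\phi\|$ for accretive operators. Applying the claim at $z$ and at $z_*$, and recalling \eqref{plus}, we obtain $\|e\|\la k\kappa^{-1/2}$.

Now multiply \eqref{dil} on both sides by $d$. Up to an error $\la k^{5/3}$,
\[
de+ed=-e^2-2ze'+(z-z_*)(1+ed^{-1})(1+d^{-1}e).
\]
Multiply on the right by $Q_\tau$, solve by \eqref{sylv}, and estimate $e'Q_\tau$ by Cauchy's formula. The result is
\[
\|eQ_\tau\|\la\tau^{-1}\Big(k^{2/3}+\kappa^{-1/2}\sup_{|z'-z|\le y/2}\|e(z')Q_\tau\|\Big).
\]
Applying this once, and then twice, gives the other two bounds.
\end{proof}

\subsection*{The billiard map}
Continue in Case II. Write
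\[
z=k^2+2k\omega,\qquad\cA=\sigma N\sigma/k,\qquad\tau=k^{-c_0},
\]
where $c_0>0$ is a small absolute constant. In errors $O(k^{-c})$ the exponent $c>0$ is independent of $M$ and $\delta$, so these errors absorb powers of $K$.

For $|j|<k$ define the angle $\alpha\in(0,\pi)$ by $j=k\cos\alpha$, and regard functions of $\alpha$ as multipliers. Let $P$ project onto $\sin\alpha\ge\tau$. Let $\chi$ be a smooth cutoff equal to $1$ for $\sin\alpha\ge3\tau$ and supported in $\sin\alpha\ge2\tau$. Let $\chi_+$ be a smooth cutoff equal to $\Pi$ for $|j|\ge k(1+2\tau^2)$ and supported in $|j|\ge k(1+\tau^2)$.

\begin{lemma}\label{model}
There is a contraction $U$ on the range of $P$ such that, for $|\omega|\le10K$ and $\Imag\omega\ge K^{-3}$,
\begin{align}
\chi\cA&=i\chi\sin\alpha\Big(1+2\sum_{1\le p\le\tau^{-2}}e^{2ip\omega\sin\alpha}U^p\Big)+O(k^{-c}),\label{series}\\
\chi_+\cA&=\chi_+\sigma/k+O(k^{-c}).\label{elliptic}
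\end{align}
Put $U^{(p)}=U^p$ and $U^{(-p)}=U^{*p}$ for $p\ge0$. Let $\m$ be a function of $L/k$ supported in the support of $\chi$, with $C^2$ norm at most $\tau^{-10}$. If $|p|,|p'|\le\tau^{-2}$ and $p+p'\neq0$, then
\begin{equation}\label{orth}
\tr\big(\m\rho U^{(p)}\rho U^{(p')}\big)=O(\tau^5k\cM).
\end{equation}
Moving such a multiplier within the trace causes an error of the same size, also when $p+p'=0$. These statements remain true with $\rho$ and $\cM$ replaced by $1$.
\end{lemma}
\begin{proof}
At first allow $\Imag\omega\ge\tau^4$. Equation \eqref{rot} and Lemmas~\ref{mult} and \ref{near}(b) give
\begin{equation}\label{comm}
\|[L/k,\cA]\|\la k^{-1/3}/\min(1,\Imag\omega)^2 .
\end{equation}
Let $\cB=k(\sin\alpha)^{1/2}PNP(\sin\alpha)^{1/2}$. Its imaginary part is nonnegative, so $T=(\cB-i)(\cB+i)^{-1}$ is a contraction.

Write $\simeq$ for equality up to $O(k^{-1/3}\tau^{-C})$ after multiplication by a smooth cutoff that equals $1$ on the support of $\chi$ and is supported in $\sin\alpha\ge3\tau/2$. By \eqref{comm}, the operators $\cA$, $\cB$ and $T$ commute with smooth multipliers to this accuracy. In particular, $P$ may be inserted between the factors of a product. By Lemma~\ref{mult}, equations \eqref{dil} and \eqref{tra} become
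\[
\frac{d\cB}{d\omega}\simeq\sin\alpha\,(1+\cB^2),\qquad
\sin\alpha\,(e^{is}+\cB e^{is}\cB)+\cos\alpha\,[\cB,e^{is}]\simeq0 .
\]
In terms of $T$ these say
\begin{equation}\label{Teq}
dT/d\omega\simeq2i\sin\alpha\,T,\qquad e^{is}Te^{-is}\simeq e^{2i\alpha}T .
\end{equation}

Put $U=T(i\tau^4)$. Integrate the first equation horizontally and then upward, to get $T\simeq e^{2i\omega\sin\alpha}U+O(\tau^4)$. The operator $e^{2i\omega\sin\alpha}U$ has norm at most $\exp(-2\tau K^{-3})$. Expanding $\cB=2i(1-T)^{-1}-i$ in a geometric series proves \eqref{series}, with error $\la K^6\tau^2$.

At $z'=k^2+ik^{7/6}$, Lemma~\ref{near}(c) gives \eqref{elliptic} with error $\la\tau^{-2}k^{-1/4}$. Taking imaginary parts,
\[
\|\chi_+\sigma\Gamma(H-z')^{-1}\|^2\la\tau^{-2}k^{-5/12}.
\]
Also $\|(H-z)^{-1}\Gamma^*\sigma\|\la K^3$. So the resolvent identity shows $\|\chi_+(\cA(z)-\cA(z'))\|\la\tau^{-1}K^3k^{-1/24}$, which proves \eqref{elliptic}.

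Multipliers can be moved past $U$ by \eqref{comm}. They can be moved past $\rho$ because
\[
\|[\m,\rho]\|_{HS}\lesssim\|\m\|_{C^1}k^{-1/2}\|\rho'\|,\qquad\|P\rho\|_{HS}\lesssim k^{1/2}\e .
\]
Now conjugate every factor in \eqref{orth} by $e^{is}$. This fixes $\rho$ and the trace. By \eqref{Teq}, the trace is therefore $O(k^{2/3}\tau^{-C}\cM)$ whenever $\m=(1-e^{2i(p+p')\alpha})\m_1$ with $\|\m_1\|_{C^2}\le\tau^{-C}$. Every $\m$ has that form, apart from a piece supported where $|1-e^{2i(p+p')\alpha}|\le\tau^{40}$. That piece involves $O(\tau^{40}k)$ frequencies, and so contributes $O(\tau^{10}k\e^2)$ by Cauchy--Schwarz. This proves \eqref{orth} if $c_0$ is small enough.
\end{proof}

\section{\bf Proof of Theorem~\ref{main}}\label{mainproof}

Our goal is to show under \eqref{standing} that
\begin{equation}\label{goal}
F_0(\Omega)\ge F_0(\D)-o(k^4\e^2).
\end{equation}
We bound $\ddot F_w$ for successively smaller $w$, and then restore the ripples $h$.

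\subsection*{Coarse smoothing}
\begin{lemma}\label{coarse}
Let $w=k^\delta y_*$ in Case I, and $w=kK$ in Case II. Then
\begin{equation}\label{hess}
\ddot F_w\ge\frac{k^4}{4\pi}\|\rho\|^2+ck^4\cN(\rho)-o(k^4\cM),\qquad0\le t\le1 .
\end{equation}
\end{lemma}
\begin{proof}
Use \eqref{H2}. By the conventions in Section~\ref{prelim}, we may replace $N$ by $\widehat N=\Pi N\Pi$, with error $O(k^{-\infty}\e^2)$. Put
\[
X=V_1\widehat N,\qquad Y=[\rho,X],\qquad Z=\rho'v\partial\widehat N .
\]
Since $V_\rho=\rho V_1-\rho'v\partial$, the two traces in \eqref{H2} are
\[
\cT=\tfrac12\tr Y^2-2\tr ZY+\tr Z^2,\qquad\mathcal S=\tr(\rho^2X-2\rho Z).
\]
A subscript $0$ will denote the \emph{flat} version, in which $v=1$ and $\widehat N_0=\Pi^2(L^2-z)^{-1/2}$.

\smallskip
\emph{The flat terms.} We have $\sum_j(\mu-j^2)_+^{1/2}=\pi\mu/2+O(1+\sqrt\mu)$. Taking the jump across the real axis gives
\[
2\Res_{(\mu f')'}\mathcal S_0=\frac{\|\rho\|^2}{\pi^2}\int_0^\infty(\mu f')'\sum_j(\mu-j^2)_+^{1/2}d\mu=(1+o(1))\frac{k^4}{4\pi}\|\rho\|^2 .
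\]
Apart from a polynomial in $z$,
\[
\cT_0=\sum_{j,j'}\Pi_j^2\Pi_{j'}^2|\hat\rho_{j-j'}|^2\frac{(jj'-z)^2}{(j^2-z)^{1/2}(j'^2-z)^{1/2}} .
\]
Applied to the last fraction, $\Res_{f'}$ gives the mean of $-f'(\mu)(jj'-\mu)^2\ge0$ with respect to the arcsine distribution between $j^2$ and $j'^2$.

Keep only $k/4\le j\le k/2$ and $j'=j+l$ with $l\ge1$, and keep only $\mu-j^2\le\min(jl/2,k^2/4)$. On this interval $-f'=1$ and $(jj'-\mu)^2\gtrsim k^2l^2$. Its arcsine measure is $\gtrsim k/(k+l)$. Hence
\[
\Res_{f'}\cT_0\ge ck^4\cN(\rho)-O(k^{-\infty}\e^2).
\]

\emph{Reduction to pointwise bounds.} Extend $f'$ by its Taylor polynomial of high order $m$ in $\Imag z$. Multiply the nonconstant terms by $\varphi(\Imag z/w)$, and cut off in the annulus $2k^2\le|z|\le3k^2$. The $\bar\partial$-derivative is supported where $|\Real z-k^2|\le w$ or $y\asymp k^2$. Its integral over a dyadic range of $y$ is $\lesssim y\min(1,y/w)^m$. For $(\mu f')'$, the same construction gives $\lesssim k^2\min(1,y/w)^m$.

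The region $y\le k^{-\delta}w$ is thus negligible, by the trivial bound $k^C(1+y^{-2})\e^2$ on the traces. Elsewhere either $y\ge y_*$ (the far region), or we are in Case II with $\kappa\ge k^{-\delta}K$ (the near region). It suffices to prove that, for some $c>0$,
\begin{equation}\label{pointwise}
y|\cT-\cT_0|+k^2|\mathcal S-\mathcal S_0|\la(k^{-c}+\kappa^{-c})k^4\cM .
\end{equation}

\emph{Proof of \eqref{pointwise}.} In the far region take $d,e$ from Lemma~\ref{far} and put $\eta=\beta$. In the near region take them from Lemma~\ref{near} and put $\eta=\kappa^{-1/2}$. Conjugate all operators by $d$, which preserves traces. Let
\begin{gather*}
E=d^{-1}(X-X_0)d,\qquad\bar y=\max(y,y_*),\\
\tilde\rho=d^{-1}\rho d,\qquad C=d^{-1}\rho'v\partial d^{-1}.
\end{gather*}
The operator $E$ is a bounded multiplier times $\Pi e\Pi$, plus an error $\la k\beta$. Here the term containing $\cV[v-1]$ is handled by $v-1=O(\beta^2)$ in the far region and by Lemma~\ref{mult} in the near region. Thus
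\[
\|E\|+\|d(\widehat N-\widehat N_0)d\|\la k\eta .
\]
We have $\sum_j|d_j|^{-4}\lesssim1/(k\bar y)$, and $|d_j-d_{j'}|\la k|j-j'|/|d_j|$ in the band. Computing matrix entries gives
\begin{equation}\label{HS}
\|\tilde\rho-\rho\|_{HS}^2+\|C\|_{HS}^2\la k\|\rho'\|^2/\bar y\la k^2\cM/\bar y .
\end{equation}
Also $\|\tilde\rho\|_{HS}^2\la k\cM$. Hence $|\mathcal S-\mathcal S_0|\la\eta k^2\cM$, as required.

The same computation, with $\sum_j|j^2-z|^{-1}\la1/k$, shows that the conjugates of $Y_0$ and $Z_0$ have squared Hilbert--Schmidt norms $\la k^4\cM/y$. By \eqref{HS}, those of $Y-Y_0$ and $Z-Z_0$ are
\[
\la\|[\rho,E]\|_{HS}^2+\eta^2k^4\cM/\bar y ,
\]
and $\eta^2y/\bar y\la k^{-1/3}$. Since $\cT$ is quadratic in $(Y,Z)$, it only remains to bound $y\|[\rho,E]\|_{HS}^2$ by the right side of \eqref{pointwise}.

In the near region, $1-Q_{\tau'}$ has rank $O(\tau'^2k)$. Take $\tau'=\kappa^{-1/4}$ in Lemma~\ref{near}(c), to get $\|e\rho\|_{HS}\la k^{3/2}\kappa^{-3/4}\e$. The same argument applies on the other side. So
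\[
y\|[\rho,E]\|_{HS}^2\la\kappa^{-1/2}k^4\e^2 .
\]

In the far region, the kernel of $E$ is $O(k^{-\infty})$ for $|s-s'|\ge r:=k^{1+\delta}/y$. This follows from the Combes--Thomas decay of the resolvent at rate $cy/k$, and from the smoothness of the symbols of $d^{\pm1}$ and $\Pi$ on the scale $y/k$. Each row and column of the kernel has squared $L^2$ norm $\la k\|E\|^2\la k^3\beta^2$. Therefore
\[
y\|[\rho,E]\|_{HS}^2\la yk^3\beta^2\min(\e^2,r^2\|\rho'\|^2)\la k^4\beta^2\e\|\rho'\| .
\]
If $\beta=k^{-1/3}$, the right side is $\la k^{4-1/6}\cM$. If $\beta=\e^{2/5}$, then Lemma~\ref{convex} bounds it by $Ck^4\e^{2+3/10}\lesssim k^{4-3/20}\cM$. This proves \eqref{pointwise}.
\end{proof}

\subsection*{Fine smoothing}
\begin{lemma}\label{fine}
In Case II, inequality \eqref{hess} holds for $w=w_1:=kK^{-2}$. The number of eigenvalues within $w_1$ of $k^2$ is $\la w_1$.
\end{lemma}
\begin{proof}
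Apply \eqref{H1} with $\vartheta=f_{w_1}'-f_{kK}'$ in place of $f'$. By Lemma~\ref{near}(a) and $\sum\sigma_j^{-2}\la1/k$, we have pointwise
\[
\sum_{|\mu_a-k^2|\le kK}|\partial^m\psi_a|^2\la Kk^{2m+1},\qquad m=0,1,2 .
\]
So the terms $\ell_a$ contribute $\la K\beta k^4\e^2=o(k^4\cM)$.

Let $\cG=\Pi\sigma^{-1}V_\rho\sigma^{-1}\Pi$, so that $\tr(V_\rho\widehat N)^2=k^2\tr(\cG\cA)^2$. Estimate \eqref{HS} holds also with $\sigma$ in place of $d$. Combine it with Lemma~\ref{mult}, and discard the $O(\tau^2k)$ frequencies near $\pm k$. For $|\omega|\le10K$ we obtain
\begin{equation}\label{G}
\|\cG+\chi\rho\chi-\chi_+\rho\chi_+\|_{HS}^2=O(k^{1-c}\cM).
\end{equation}
By Lemma~\ref{model}, then, $\tr(\cG\cA)^2$ equals a real constant plus $O(k^{1-c}\cM)$ when $|\Imag\omega|\ge K^{-3}$. The constant has no residue. The region $|\Imag\omega|<K^{-3}$ is negligible, since $\vartheta$ is smooth on the scale $K^{-2}$ in $\omega$. Hence $\ddot F_{w_1}-\ddot F_{kK}=o(k^4\cM)$, proving the first claim.

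Write $x_a=(\mu_a-k^2)/2k$ and $\cP[\phi]=k^{-2}\sum\phi(x_a)\,\sigma\psi_a\otimes\sigma\psi_a$. Suppose $\phi$ is bounded, supported in $[-1,1]$ and smooth on the scale $K^{-2}$. Then $\|\cP[\phi]\|\la1$. Integrate \eqref{series}, \eqref{elliptic} and their counterparts in the lower half-plane against $\bar\partial\tilde\phi$. With $\hat\phi(\xi)=\int\phi(x)e^{i\xi x}dx$, this gives
\begin{equation}\label{P}
\begin{split}
\chi\cP[\phi]&=\frac2\pi\chi\sin\alpha\sum_{|p|\le\tau^{-2}}\hat\phi(2p\sin\alpha)U^{(p)}+O(k^{-c}),\\
\chi_+\cP[\phi]&=O(k^{-c}).
\end{split}
\end{equation}
Take $\phi(x)=\varphi(K^2x)$. By \eqref{orth}, only $p=0$ matters in the following traces, and so
\begin{equation}\label{window}
\tr\cP[\phi]\lesssim kK^{-2},\qquad\tr(\cG\cP[\phi]\cG)\lesssim kK^{-2}\cM ,
\end{equation}
where $\cG$ is evaluated at $z=k^2$. Since $\|\sigma\psi_a\|\gtrsim k$ by \eqref{rellich}, the first of these bounds proves the second claim.
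\end{proof}

\subsection*{No smoothing}
When $\e$ is very small, no fixed amount of smoothing is affordable. Here the convexity of $f_w$ takes over.

\begin{lemma}\label{sharp}
If $k\e\le1/K$, then \eqref{hess} holds uniformly for $0<w\le w_1$.
\end{lemma}
\begin{proof}
We are in Case II. Apply \eqref{H1} with $\vartheta=f_w'-f_{w_1}'$. The terms $\ell_a$ are negligible as before. With $W_{aa'}(z)=\langle V_\rho(z)\psi_a,\psi_{a'}\rangle$, what remains is
\[
\sum_{a,a'}(\vartheta W_{aa'}^2)[\mu_a,\mu_{a'}],
\]
where the square brackets denote a divided difference.

Fix a small $\lambda>0$, and call $a$ \emph{inner} if $|x_a|\le\lambda/4$. We have $\|\sigma^{-1}\rho v\sigma^{-1}\|_{HS}\lesssim k^{-7/6}\e$. So by Lemma~\ref{near}(a), on the inner indices,
\[
\|W\|_{HS}\la k^{5/2}\cM^{1/2},\qquad\|dW/dz\|_{HS}\la k^{5/6}\e .
\]
The pairs having a non-inner index contribute $\la K^{-2}k^4\cM$, by \eqref{window} and Lemma~\ref{near}(b). For inner pairs, expand the divided difference by the product rule and discard $f_w'[\mu_a,\mu_{a'}]\ge0$. The bounds just displayed then let us evaluate $W$ at $z=k^2$. With $\phi(x)=\varphi(2x/\lambda)$, we get
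\begin{gather*}
\ddot F_w-\ddot F_{w_1}\ge-\Sigma-o(k^4\cM),\\
\Sigma=\sum_{a,a'}f_{w_1}'[\mu_a,\mu_{a'}]\,\phi(x_a-x_{a'})\,W_{aa'}(k^2)^2 .
\end{gather*}
It suffices to show $\Sigma\le(C\lambda+o(1))k^4\cM$.

Apply the argument for \eqref{P} in each of the two variables, and use \eqref{G} and \eqref{orth}. Since $\int f_{w_1}'[\mu,\mu+u]\,d\mu=1$ for every $u$, the result is
\begin{equation}\label{Sigma}
\Sigma=\frac{2k^3}{\pi^2}\sum_{|p|\le\tau^{-2}}\tr\big(\chi^4\sin^2\!\alpha\;\hat\phi(2p\sin\alpha)\,\rho U^{(p)}\rho U^{(-p)}\big)+o(k^4\cM).
\end{equation}
We claim that for fixed $p$ and fixed real $\m\in C_c^\infty(0,\pi)$,
\begin{equation}\label{claim}
\tr\big(\m^2\rho U^{(p)}\rho U^{(-p)}\big)=k\sum_l|\hat\rho_l|^2\int_0^\pi\m^2e^{2ipl\alpha}\sin\alpha\,d\alpha+o(k\cM).
\end{equation}

Accept this for the moment. By Cauchy--Schwarz, each trace in \eqref{Sigma} is at most $Ck^{1/2}\e^2$ times the $\ell^2$ norm of its multiplier. That norm is $O_\lambda(k^{1/2}(1+|p|)^{-3})$. So we may approximate the multipliers and apply \eqref{claim} term by term. Poisson summation gives
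\[
\Sigma=\frac{2k^4}\pi\sum_l|\hat\rho_l|^2\int_0^\pi\sin^2\!\alpha\sum_{m\in\mathbb Z}\phi\Big(\frac{l\alpha-m\pi}{\sin\alpha}\Big)d\alpha+o(k^4\cM).
\]
For $l\neq0$ the integral is at most $2\lambda$, while $\hat\rho_0=o(\e)$ by Lemma~\ref{convex}. This is the desired bound.

\smallskip
\emph{Proof of \eqref{claim}.} We may assume $p\ge1$, and that $\m$ is supported in an interval shorter than $\pi/p$. Let $\xi(s)=\log|x(s)|$ on the boundary. By Lemma~\ref{convex},
\[
\|\xi\|\lesssim\e,\qquad\|\xi\|_\infty\lesssim k^{-4/5},\qquad|\theta(s)-s|\lesssim\e .
\]
Take $\omega=i$. Debye's expansion \cite[\S8.4]{Wa} says that, on the support of $\m$,
\[
\tilde J_j:=\sqrt{2\pi k\sin\alpha}\,J_j(\sqrt z\,e^\xi)=\sum_\pm\big(1+O(k^{-1/2})\big)e^{\pm i(\Phi_j+(k\xi+i)\sin\alpha)} ,
\]
where $\Phi_j=k(\sin\alpha-\alpha\cos\alpha)-\pi/4$. The errors keep their size under differentiation in $j/k$ and $k\xi$.

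Fix $s'$. Put $E_0=\m\delta_{s'}$ and
\[
E_m(s)=\frac1{2\pi}\sum_j\m\,e^{2im\Phi_j+ik\xi(s')\sin\alpha+ij(s-s')},\qquad m\ge1 .
\]
For $0\le m<p$ consider the entire solution of the Helmholtz equation
\[
u=\frac1{2\pi}\sum_j\m\,\tilde J_j\,e^{ij(\theta-\theta(s'))}e^{i(2m+1)\Phi_j+(ik\xi(s')-1)\sin\alpha}.
\]
Its boundary data are, with $L^2$ errors $O(k^{1/2}(k\e+\beta))$,
\[
u\approx e^{-2\sin\alpha}E_{m+1}+E_m,\qquad k^{-1}\partial_\nu u\approx i\sin\alpha\,(e^{-2\sin\alpha}E_{m+1}-E_m).
\]
Indeed, a sum whose phase contains a nonzero multiple of $\Phi_j$ is $O(k^{1/2})$ by van der Corput's lemma, and its derivatives in $\xi$ and $\theta$ are $O(k^{3/2})$. In such a sum we may therefore replace $\xi(s)$ by $0$ and $\theta(s)-\theta(s')$ by $s-s'$. The one remaining sum has phase $j(s-s')+O(k\beta|s-s'|)$, and summation by parts compares it with $E_0$.

If $\m_1\in C_c^\infty(0,\pi)$ is fixed, then $\|\m_1kN\|\la1$, by \eqref{comm} and $k\sigma^{-1}\le k^{1/3}$. So we may insert these approximations in the identity $\Gamma u=N\partial_\nu u$. We find $TE_m=e^{-2\sin\alpha}E_{m+1}+o(k^{1/2})$, and hence
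\[
U^p\m\delta_{s'}=E_p+o(k^{1/2})\quad\text{in $L^2$, uniformly in $s'$.}
\]
Since $d\Phi_j/dj=-\alpha$, stationary phase gives
\[
|E_p(s)|^2=\frac{k\,\m^2\sin\alpha}{4\pi p}+o(k),\qquad\text{where }2p\alpha\equiv s-s'\pmod{2\pi}.
\]
Up to $o(k\cM)$, the left side of \eqref{claim} equals $\iint\rho(s)\rho(s')|U^p\m\delta_{s'}(s)|^2\,ds\,ds'$. Replace this kernel by the main term above. The difference has integral $o(k)$ in $s$ and $O(k)$ in $s'$, so Schur's test completes the proof of \eqref{claim}.
\end{proof}

\subsection*{Restoring the ripples}
\begin{lemma}\label{ripple}
$F_0(\Omega)\ge F_0(\Omega_1)+ck^4\cN(h)-Ck^4\|h\|\|\rho\|_{H^1}$.
\end{lemma}
\begin{proof}
Work in the coordinates $\xi=\log r$ and $\theta$. Sums run over the $n'$ eigenfunctions of $\Omega_1$ with $\mu_a<k^2$. By \eqref{legendre}, it suffices to prove the corresponding upper bound for $S_{n'}(\Omega)-S_{n'}(\Omega_1)$.

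After dilation by $k$, the boundary of $\Omega_1$ converges to a line in $C^{10}$, uniformly near each of its points. Extend the $u_a$ across the boundary by a linear reflection operator. Elliptic estimates give
\[
\sum_a|\nabla^mu_a|^2\lesssim k^{2+2m},\qquad m\le3 .
\]
The rescaled heat kernel converges, with its derivatives, to that of the half-plane. By the continuity theorem for Laplace transforms, $\sum(\partial_\theta u_a)^2=(1+o(1))k^4/8\pi$ uniformly on $\partial\Omega_1$. The same holds on $\partial\Omega$, since $\|h\|_\infty\lesssim\beta/l_0$. Also $\|h\|_{L^1}\lesssim l_0^{-2}$, because $g''$ has bounded mass. Hence
\[
k^{3/2}\|h\|=o(1),\qquad k\|h\|^2=o(\cN(h)).
\]

Let $h^*$ be the conjugate function, with sign chosen so that $\int h^*h'\asymp\cN(h)$. Take its decaying harmonic extension to $\xi<0$, and let $\Xi$ be the value of that extension at $(\xi-g(\theta),\theta)$. On $\Omega$ we use the trial functions
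\[
w_a=u_a+\lambda\,\Xi\,\partial_\theta u_a ,
\]
where $\lambda>0$ is a small constant. Write their Gram matrix as $1+B$, and put
\[
E_{aa'}=\int_\Omega(\nabla w_a\cdot\nabla w_{a'}-\mu_{a'}e^{2\xi}w_aw_{a'})\,d\xi\,d\theta .
\]
Then $S_{n'}(\Omega)-S_{n'}(\Omega_1)\le\tr(1+B)^{-1}E$.

Expand $\tr E$ in powers of $\lambda$. The constant term is
\[
\int h\mathsf p\,d\theta+O(k^5\|h\|^2),\qquad\mathsf p=\sum_a\big(|\nabla u_a|^2-\mu_ae^{2\xi}u_a^2\big)\Big|_{\partial\Omega_1}.
\]
The coefficient of $\lambda^2$ is $O(k^4\cN(h))$. By Green's formula and the Neumann condition on $\partial\Omega_1$, the coefficient of $\lambda$ is
\[
-2\int h^*h'\sum_a(\partial_\theta u_a)^2d\theta+O(k^5\|h\|^2).
\]
The weight here differs from $k^4/8\pi$ by a function of size $o(k^4)$ with Lipschitz constant $O(k^5)$. By interpolation, multiplication by that function has norm $o(k^4)$ with respect to $\|(l_0+|L|)^{1/2}\cdot\|$. Thus for small $\lambda$,
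\[
\tr E\le\int h\mathsf p\,d\theta-ck^4\cN(h).
\]

Treat the off-diagonal entries by the same Green's formula. The terms of first order in $h$ are superpositions, over curves near the boundary, of matrices $\int f\,\nabla^mu_a\nabla^{m'}u_{a'}\,d\theta$. Such a matrix has Hilbert--Schmidt norm $\lesssim k^{3/2+m+m'}\|f\|$, by the pointwise bound for one factor and the trace inequality for the other. The terms of second order are bounded as on the diagonal. We obtain
\[
\|B\|_{HS}\lesssim k^{3/2}\|h\|,\qquad\|E\|_{HS}\lesssim k^{7/2}\|h\|+k^4\cN(h).
\]
So the factor $(1+B)^{-1}$ changes the trace by only $o(k^4\cN(h))$.

It remains to show $|\int h\mathsf p|\lesssim k^4\|h\|\|\rho\|_{H^1}$. Flatten $\Omega_1$ by $\xi\mapsto\xi-\rho(\theta)$. The weak equation for $u_a$ becomes that of the disk, with a source $\int(\mathbf G\cdot\nabla\phi+kG_0\phi)$. The sources, and $k^{-1}$ times their $\xi$-derivatives, are $O(k^2(|\rho|+|\rho'|))$ in $\ell^2$ with respect to $a$. For $|j|\ge4k$, test with $\phi_j(\xi)e^{-ij\theta}$, where $\phi_j=J_j(\sqrt{\mu_a}e^\xi)/J_j(\sqrt{\mu_a})$. This function satisfies $|j|/2\le\phi_j'/\phi_j\le|j|$. Writing $\hat G_j$ for the Fourier coefficient of $(\mathbf G,G_0)$, we get
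\[
|j||\hat\psi_{a,j}|\lesssim\int_{-\infty}^0|j|e^{|j|\xi/2}|\hat G_j|\,d\xi\lesssim|\hat G_j(0)|+\int_{-\infty}^0e^{2k\xi}|\partial_\xi\hat G_j|\,d\xi .
\]
Therefore $\sum_a\|(1-\varphi(L/4k))\psi_a\|_{H^1}^2\lesssim k^4\|\rho\|_{H^1}^2$. Since
\[
\mathsf p=\sum_a(\psi_a'^2-\mu_a\psi_a^2)+O\big(k^4(|\rho|+|\rho'|)\big),
\]
the function $\mathsf p$ lies within $O(k^4\|\rho\|_{H^1})$ in $L^2$ of a trigonometric polynomial of degree $16k$. That polynomial is orthogonal to $h$.
\end{proof}

\subsection*{Completion of the proof}
We first prove \eqref{goal}. Choose $w$ so that \eqref{hess} holds and $F_w-F_0$ takes the same value on $\D$ and $\Omega_1$, up to $o(k^4\e^2)$. This can be done as follows.
\begin{itemize}
\item In Case I take $w=k^\delta y_*$. The two areas differ by $O(\e^2)$, so by \eqref{courant} the error is $O(wk\log k+w^2\e^2)$. This is $o(k^4\e^2)$ because $\e^2=\beta^5$ and $\beta^3>k^{-1+3\delta}$.
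\item In Case II with $k\e>1/K$ take $w=w_1$. By Lemma~\ref{fine}, the error is $\la w_1^2\le K^{-2}k^4\e^2$.
\item If $k\e\le1/K$, take $w$ as small as needed, using Lemma~\ref{sharp}.
\end{itemize}
By rotational symmetry, only the mean of $\rho$ contributes to the first derivative at the disk. By Lemma~\ref{convex},
\[
\dot F_w\big|_{t=0}=-\frac1\pi\Big(\int g\Big)\sum_a\mu_af_w'(\mu_a)=-(1+o(1))\frac{k^4}{8\pi}\e^2 .
\]
Since $\|\rho\|^2=\e^2-o(\cM)$, this cancels the first term of \eqref{hess} in Taylor's formula. Adding Lemma~\ref{ripple} and using \eqref{pigeon}, we arrive at
\[
F_0(\Omega)\ge F_0(\D)+ck^4\cN(g)-o\big(k^4(\e^2+\cN(g))\big),
\]
which implies \eqref{goal}.

Now fix $\gamma>0$. Let $\Omega=\{r<e^{g(\theta)}\}$ be any convex domain other than $\D$, with area $\pi$ and centroid at the origin. If $G^\gamma S_n(\D)>2n^2$, then \eqref{kroger} gives \eqref{maineq} with strict inequality. Otherwise
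\[
\frac1{2\pi}\int(e^{2g}-1)^2d\theta=G-1\lesssim n^{-1/2}.
\]
By convexity, $g$ and $g'$ then tend to zero uniformly as $n\to\infty$, and $G-1\asymp\e^2$. Put $k^2=\mu_n(\Omega)$, which is asymptotic to $4n$ by \eqref{courant}. Hypothesis \eqref{standing} holds. By \eqref{legendre} and \eqref{goal},
\[
S_n(\Omega)=nk^2-F_0(\Omega)\le S_n(\D)+o(k^4\e^2)=S_n(\D)\big(1+o(G-1)\big).
\]
The right side is less than $G^\gamma S_n(\D)$ for all large $n$, uniformly in $\Omega$. This proves the inequality and its equality statement.

\subsection*{Why area alone is not enough}
Consider the domains $r<e^{t\cos2\theta}$, rescaled to have area $\pi$. They are convex for small $t$. Let $q(\Lambda)=\sum_{\mu_a\le\Lambda}\ddot\mu_a$, evaluated at $t=0$. If \eqref{maineq} held with $\gamma=0$ for all large $n$, then $q(\Lambda)\le0$ for all large $\Lambda$. We derive a contradiction.

Let $\mu$ be an eigenvalue of the disk with angular index $m\ge2$, and put $D_j=\sqrt\mu J_j'(\sqrt\mu)/J_j(\sqrt\mu)$. Then $D_m=0$, and the Bessel recurrences give $(j-D_j)(D_{j+1}+j+1)=\mu$. By \eqref{H1}, the mean of $\ddot\mu$ over the two branches is, before rescaling,
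\begin{align*}
&-\frac\mu{\mu-m^2}\Big[2\mu+\sum_\pm\frac{(m(m\pm2)-\mu)^2}{D_{m\pm2}}\Big]\\
&\qquad=-\frac\mu{\mu-m^2}\Big[2\mu-4m^2+\frac{\mu(\mu+m^2)}{m^2-1}\Big]=-\frac{\mu^2}{m^2-1}+O(\mu),
\end{align*}
uniformly in $m$. Rescaling adds $O(\mu)$. For $m=0,1$ the contribution is $O(\mu^2)$.

Let $\Lambda_p\sim\pi^2p^2$ be the radial eigenvalues, and fix a large even $m_0$. By McMahon's expansion, each even $m\le m_0$ has an eigenvalue at $\Lambda_p-m^2+o(1)$. The interval $[\Lambda_p-m_0^2-1,\Lambda_p)$ contains $O(p)$ eigenvalues, all with $m\ge2$, and $q\le0$ at its left end. Hence for each even $m\in[2,m_0/2]$ we have $q\le-c\Lambda_p^2/m$ between the eigenvalues with indices $m$ and $m-2$. These two eigenvalues are about $4(m-1)$ apart. So the integral of $q$ over the interval is at most $-cm_0p^4$, once $p$ is large.

The heat trace $Z(\zeta)=\sum e^{-\zeta\mu_a}$ therefore satisfies
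\[
\ddot Z(\zeta)\ge-\zeta^2\int_0^\infty q(\Lambda)e^{-\zeta\Lambda}d\Lambda\ge cm_0\,\zeta^{-1/2}
\]
for small $\zeta>0$. On the other hand, the expansion $Z=A/4\pi\zeta+O(\zeta^{-1/2})$ can be differentiated along a smooth family of smooth domains. The area is constant, and so $\ddot Z=O(\zeta^{-1/2})$. Since $m_0$ is arbitrary, we have a contradiction. \qed

\section{\bf Proofs of other results}

\subsection*{Proof of Corollary~\ref{cor}}
The first statement is the case $\gamma=1$ of Theorem~\ref{main}. For the second, by Bernoulli's inequality it suffices to show for each fixed $n\ge2$ that
\[
S_n(\Omega)\le S_n(\D)\big(1+C_n(G-1)\big)\qquad\text{when }A=\pi .
\]
By \eqref{kroger} we may suppose $G-1$ is small, so that $G-1\asymp\|g\|^2$ and $\int g=O(\|g\|^2)$.

The first $n$ eigenfunctions of the disk are entire. Rotate them through an angle $\theta_0$ and use them as trial functions on $\Omega$. The sum of the Rayleigh--Ritz values is $S_n(\D)+\int g(\theta)\mathsf p(\theta-\theta_0)\,d\theta+O_n(\|g\|^2)$, for a fixed smooth function $\mathsf p$. Now average over $\theta_0$.

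\subsection*{Proof of Theorem~\ref{three}}
Assume $A=\pi$. Let $\mu=(j_{1,1}')^2\simeq3.39$, and define $\phi(r)=J_1(\sqrt\mu\,r)/J_1(\sqrt\mu)$ for $r\le1$ and $\phi(r)=1$ for $r\ge1$. This function is nondecreasing and concave, with $\phi'(0)<1.6$. Thus $r\le\phi\le\min(1,1.6r)$ on $[0,1]$.

\subsubsection*{Normalization.}
We claim that, after a translation, $\Omega=T(D)$ with $\det T=1$ and
\begin{equation}\label{iso}
\int_D\phi\,e^{i\theta}dx=0,\qquad\int_D\phi^2e^{2i\theta}dx=0 .
\end{equation}
For each positive definite $T$ with determinant $1$, place the origin at the minimizer of $x_0\mapsto\int_{T^{-1}\Omega}\Phi(|x-x_0|)\,dx$, where $\Phi'=\phi$. This achieves the first condition. By strict convexity the minimizer is unique and continuous in $T$, and it lies in the convex hull of the domain.

Suppose $T^{-1}$ stretches the direction $\theta_0$ by a factor tending to infinity. Then the second integral tends to $\pi e^{2i\theta_0}$, uniformly in $\theta_0\in[0,\pi]$. So it has nonzero winding number on a large loop in the plane of such matrices, and must vanish for some $T$.

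\subsubsection*{Reduction to one direction.}
Let $X=\int_D\phi^2$. Since $\phi$ is nondecreasing, $\pi(1-1/\mu)\le X\le\pi$. By \eqref{iso}, the functions $1$, $\phi\cos\theta$, $\phi\sin\theta$ are orthogonal on $D$, and the last two have squared norm $X/2$. The sum of their energies in the $x_1$-direction is
\[
E=\int_D\big(\phi'^2\cos^2\theta+r^{-2}\phi^2\sin^2\theta\big)dx .
\]
Let $\bar x$ be the centroid of $D$. We will show, for every choice of axes, that
\begin{equation}\label{direction}
E\le c_1\int_D(x_2-\bar x_2)^2dx,\qquad c_1=2\mu X/\pi .
\end{equation}
Apply this with the $x_1$-axis along each eigenvector of $(T^\dagger T)^{-1}$, multiply by the corresponding eigenvalue, and add. The left side becomes the total energy of the trial functions transplanted to $\Omega$. Since $\det T=1$, the right side becomes $c_1I(\Omega)$. Hence $\mu_2+\mu_3\le4\mu I(\Omega)/\pi$, which is the theorem.

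\subsubsection*{Proof of \eqref{direction}.}
Put $c_2=(c_1-1-\mu)/2$. Since $2\mu-2\le c_1\le2\mu$, we have $0\le c_2\le c_1/5$. Define
\[
\Psi=\big[(\mu+c_2)\phi^2-\phi'^2\big]\cos^2\theta+\big[c_1r^2-c_2\phi^2-r^{-2}\phi^2\big]\sin^2\theta .
\]
Both brackets equal $\mu+c_2$ at $r=1$. Outside the disk, $\Psi-\mu-c_2\ge c_1(r^2-1)\sin^2\theta$. Inside, $\Psi-\mu-c_2\le-\frac45c_1(1-r^2)\sin^2\theta$. By \eqref{iso}, and because $\int_\D\Psi=c_1\pi/4=\mu X/2$,
\begin{gather*}
c_1\int_Dx_2^2-E=\int_D\Psi-\int_\D\Psi\ge c_1\Delta,\\
\Delta=\int_{D\setminus\D}(r^2-1)\sin^2\theta+\frac45\int_{\D\setminus D}(1-r^2)\sin^2\theta .
\end{gather*}
It remains to check that $\pi\bar x_2^2\le\Delta$. We may suppose $\bar x_2\ge0$. By \eqref{iso},
\[
\pi\bar x_2=\int_{D\setminus\D}(r-1)\sin\theta+\int_{\D\setminus D}(\phi-r)\sin\theta .
\]
Discard the lower half-plane from these integrals. The part of $D$ in that half-plane has area at least $\frac12\int_D\phi|\sin\theta|\ge X/4\ge\pi/6$. Also $(r-1)^2\le r^2-1$ for $r\ge1$, and $(\phi-r)^2\le(1-r^2)/4$ for $r\le1$. So Cauchy--Schwarz gives
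\[
(\pi\bar x_2)^2\le\Delta\Big(\frac{5\pi}6+\frac54\cdot\frac14\cdot\frac\pi2\Big)=\frac{95}{96}\pi\Delta ,
\]
as required.

\subsubsection*{Equality statement.}
Equality forces $\Delta=0$, so that $D=\D$. It also forces the transplanted trial functions to span a sum of eigenspaces, and so to satisfy the Neumann condition. On $\partial\D$ the gradients of $\phi\cos\theta$ and $\phi\sin\theta$ span the tangent line. Hence $(T^\dagger T)^{-1}$ maps every normal vector to a multiple of itself, and $\Omega$ is a disk.

\end{document}
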